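\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\opt}{opt}
\newcommand{\GH}{\textsc{Geodetic Hull}}

\title{\bf Approximability of Geodetic Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set $S$ of a graph is a \emph{hull set} if, starting from $S$ and repeatedly adding shortest paths between vertices already present, one reaches all vertices. The \GH{} problem asks for a smallest hull set. It is known to be APX-hard, and to our knowledge no nontrivial approximation guarantee was available even for planar graphs. We prove that local search is a polynomial-time approximation scheme on planar graphs, on graphs of bounded genus, and on every class that excludes an apex graph as a minor. In contrast, on subcubic bipartite $1$-planar graphs the problem is NP-hard to approximate within $2^{\log^{1-\varepsilon}n}$ and W[P]-complete for solution size.
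\end{abstract}

\section{Introduction}

A vertex set $K$ of a connected graph $G$ is \emph{convex} if it contains every shortest path with both ends in $K$. Intersections of convex sets are convex, so every vertex set $S$ lies in a unique smallest convex set $\conv(S)$, its \emph{convex hull}. If $\conv(S)=V(G)$, then $S$ is a \emph{hull set}. For example, the leaves of a tree form a hull set, and so do two opposite corners of a grid. The \emph{hull number} $h(G)$, introduced by Everett and Seidman~\cite{ES85}, is the size of a smallest hull set. We consider the corresponding optimization problem.

\begin{center}
\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{\GH}\\[1mm]
\textbf{Input:} & A connected graph $G$.\\
\textbf{Task:} & Find a hull set of $G$ of minimum size.
\end{tabular}
\end{center}

Dourado et al.~\cite{DGKPS09} showed that convex hulls are computable in polynomial time and that \GH{} is NP-hard. It remains so on bipartite graphs~\cite{ACGNSS13}, partial cubes~\cite{AK16}, and chordal graphs~\cite{BDPR18}. Kant\'e et al.~\cite{KMS19} proved W[2]-hardness for solution size and gave a polynomial-time algorithm for each fixed tree-width. For planar graphs of unbounded tree-width, the algorithms we know of need strong additional assumptions. The closest result is the exact algorithm of Albenque and Knauer~\cite{AK16} for planar partial cubes that are quadrangulations.

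Approximation is less well understood. Coelho et al.~\cite{CDS15} proved $n^{1-\varepsilon}$-inapproximability for the convexity number, the Radon number, and the Carath\'eodory number. For the hull number they obtained APX-hardness. This leaves open whether a constant factor can be achieved, in general or on planar graphs.

\paragraph{Our Contributions.}
We answer both questions. First, we rule out a constant factor already for very sparse graphs (Section~\ref{sec:hard}). From a monotone circuit we construct a subcubic bipartite $1$-planar graph whose hull number is four more than the minimum weight of a satisfying assignment. This strengthens APX-hardness to hardness within $2^{\log^{1-\varepsilon}n}$, and W[2]-hardness to W[P]-completeness. Bounds of this kind are known for the related \textsc{Target Set Selection} problem~\cite{Chen09,BCNS14}.

Second, and this is our main result, we give a polynomial-time approximation scheme (PTAS) for planar graphs and, more generally, for apex-minor-free graphs (Sections~\ref{sec:ls} and~\ref{sec:apex}). The algorithm only exchanges a bounded number of solution vertices for fewer vertices. It needs neither an embedding nor a decomposition, and it allows arbitrary positive edge lengths.

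Local search is often analyzed through a sparse exchange graph on the vertices of two solutions, as done by Chan and Har-Peled~\cite{CH12} and by Mustafa and Ray~\cite{MR10}. For hull sets no such graph is apparent, since a vertex may enter the hull only after many rounds that involve the whole solution. We use two other facts. Once a separator lies in the hull, its two sides no longer influence each other. Moreover, a shortest path of any length enters the hull at the price of its two ends. We therefore measure a tree decomposition by the number of vertices needed to \emph{generate} each bag, and call the resulting parameter \emph{hull-width}. Bounded hull-width yields a PTAS, and a minor-closed class has bounded hull-width exactly if it excludes an apex graph. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Graph class & Result & \\
\midrule
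Euler genus $g$ (planar: $g=0$) & ratio $1+\varepsilon$ in $n^{O((g+1)/\varepsilon)}$ time & Corollary~\ref{cor:genus}\\
excluding a fixed apex minor & ratio $1+\varepsilon$ in $n^{O(1/\varepsilon)}$ time & Corollary~\ref{cor:main}\\
subcubic, bipartite, $1$-planar & ratio $2^{\log^{1-\varepsilon}n}$ is NP-hard & Theorem~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{Approximability of \GH.}\label{tab}
\end{table}

\section{Preliminaries}

Graphs are finite, undirected, and simple unless stated otherwise, and $n$ is the number of vertices of the input graph. Edges have length one unless positive lengths are specified. We write $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$.

A shortest path \emph{escapes} a vertex set $K$ if its ends are in $K$, it has at least one inner vertex, and none of its inner vertices is in $K$. Subpaths of shortest paths are shortest paths, so $K$ is convex if and only if no shortest path escapes it. In particular, every hull set contains all vertices of degree one.

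A graph is \emph{subcubic} if its degrees are at most three. It is \emph{$1$-planar} if it can be drawn in the plane with at most one crossing per edge. It is an \emph{apex graph} if deleting at most one vertex makes it planar. A \emph{root path} of a rooted tree is the path from some vertex to the root. In a \emph{shortest-path tree}, every root path is a shortest path of the graph.

A \emph{tree decomposition} $(T,B)$ of $G$ assigns a \emph{bag} $B(x)\subseteq V(G)$ to every node $x$ of a tree $T$. Every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{torso} at $x$ arises from $G[B(x)]$ by turning $B(x)\cap B(y)$ into a clique for every neighbor $y$ of $x$. We use three standard facts.
\begin{itemize}
\item Every clique lies in a bag.
\item The bags that meet a connected subgraph form a subtree.
\item The neighborhood of a component of $G-B(x)$ is a clique of the torso at $x$.
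\end{itemize}
The \emph{hull-width} of a connected graph is the least $c$ for which it has a tree decomposition in which every bag is contained in $\conv(W)$ for some set $W$ of at most $c$ vertices.

A \emph{PTAS} computes, for every fixed $\varepsilon>0$, a solution of size at most $1+\varepsilon$ times the optimum in polynomial time. A problem with parameter $k$ is in W[P] if it can be solved in $f(k)\,n^{O(1)}$ time with $f(k)\log n$ nondeterministic bits, for a computable $f$.

\section{Hardness for Subcubic 1-Planar Graphs}\label{sec:hard}

A \emph{monotone circuit} $C$ consists of inputs and of binary AND and OR gates, one of which is the output. A set $U$ of inputs \emph{satisfies} $C$ if the output is true when exactly the inputs in $U$ are true. Let $\opt(C)\ge1$ be the minimum size of a satisfying set. We rely on three known results.
\begin{enumerate}
\item[(C1)] Deciding whether $\opt(C)\le k$ is W[P]-complete for the parameter $k$~\cite{ADF95}.
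\item[(C2)] For every $\varepsilon>0$, approximating $\opt(C)$ within $2^{\log^{1-\varepsilon}|C|}$ is NP-hard~\cite{DS04}.
\item[(C3)] Unless $\mathrm{FPT}=\mathrm{W}[1]$, there are no computable functions $f$ and $\rho$ such that, given $C$ and $k\ge\opt(C)$, a satisfying set of size at most $\rho(k)$ can be found in $f(k)\,|C|^{O(1)}$ time~\cite{Marx13}.
\end{enumerate}
The reduction uses two standard devices. We replicate the circuit, as in the hardness proofs for \textsc{Target Set Selection}~\cite{Chen09,BCNS14}. We also use a constant number of global vertices, put into the hull by leaves, as shortcuts that prevent long paths from being shortest. Kellerhals and Koana~\cite{KK22} use such vertices for \textsc{Geodetic Set}.

\paragraph{Construction.}
Let $C$ have $q$ inputs. We build a system of rules, then a graph $\Gamma$ with edge lengths, and finally an unweighted graph $G$.

\emph{Rules.} We define a set $X$ of \emph{elements} and, for each $z\in X$, two nonempty sets $A_1(z),A_2(z)\subseteq X\setminus\{z\}$. A set $Y\subseteq X$ is \emph{closed} if it contains every $z$ for which both $A_1(z)$ and $A_2(z)$ meet $Y$. It is \emph{generating} if $X$ is its only closed superset.

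Take $q+1$ copies of the gates of $C$, all sharing the same inputs, and let $o_0,\dots,o_q$ be their outputs. The inputs and all copies of gates are elements. For a gate $z=u\wedge v$, set $A_1(z)=\{u\}$ and $A_2(z)=\{v\}$. For a gate $z=u\vee v$, set $A_1(z)=A_2(z)=\{u,v\}$. Each input $x$ receives a \emph{chain} of elements $c_{x,1},\dots,c_{x,q}$, where $c_{x,q}=x$ and the others are new. Writing $c_{x,0}=o_0$, set $A_1(c_{x,i})=\{c_{x,i-1}\}$ and $A_2(c_{x,i})=\{o_i\}$ for $1\le i\le q$.

\emph{The graph $\Gamma$.} Its vertices are the elements, two global vertices $\alpha$ and $\beta$, a \emph{port} $p=(z,i)$ for each $z\in X$ and $i\in\{1,2\}$, and a \emph{helper} $t_p$ for each port $p$. Its edges are as follows.
\begin{center}
\begin{tabular}{lc}
\toprule
Edges & Length\\
\midrule
$pz$ for each port $p=(z,i)$ & $9$\\
$\alpha p$ for each port $p$ & $10$\\
$pt_p$ and $px$ for each port $p=(z,i)$ and each $x\in A_i(z)$ & $12$\\
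$\alpha x$ for each element $x$; $\alpha t_p$ and $\beta t_p$ for each port $p$ & $13$\\
\bottomrule
\end{tabular}
\end{center}

\emph{The graph $G$.} Replace each vertex $v$ of $\Gamma$ by a path that has one \emph{attachment} vertex for each edge at $v$. For each edge of $\Gamma$, join its two attachments by an edge. Extend the paths of $\alpha$ and of $\beta$ by a leaf at both ends. Let $G_0$ be the resulting subcubic graph, and let $m=|E(G_0)|$, $s=2m$, and $L=sm$.

We obtain $G$ by subdividing $G_0$. Each edge on the path of a vertex $v$ becomes a path of length $s$, and we call the subdivided path of $v$ the \emph{cluster} $Q_v$. The edge that represents an edge $e$ of $\Gamma$ of length $\ell$ becomes a path $P_e$ of length $\ell L$. The total length of all clusters is less than $L$.

\begin{observation}\label{obs:class}
The graph $G$ is subcubic, bipartite, and $1$-planar.
\end{observation}
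\begin{proof}
Every edge of the subcubic graph $G_0$ is replaced by a path of even length at least $2m$. In a straight-line drawing of $G_0$ in general position, every edge has fewer than $m$ crossings. We can therefore place a subdivision vertex between any two consecutive crossings.
\end{proof}

\paragraph{Correctness.}
We treat the three stages in order.

\begin{lemma}\label{lem:rules}
Every satisfying set of $C$ is generating. From a generating set $Y$ one can compute in polynomial time a satisfying set of size at most $|Y|$.
\end{lemma}
\begin{proof}
A closed superset of a satisfying set contains $o_0,\dots,o_q$. Hence it contains all chains and thus all inputs, and so it contains all gates.

Let $Y$ be generating. If $|Y|>q$, return all inputs. Otherwise some copy $j\in\{0,\dots,q\}$ of the gates is disjoint from $Y$. Let $U$ be the set of inputs whose chains meet $Y$, so $|U|\le|Y|$. Suppose that $U$ does not satisfy $C$. Let $Z$ consist of all elements except
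\begin{itemize}
\item the gates of copy $j$ that are false under $U$, and
\item the elements $c_{x,i}$ with $x\notin U$ and $\max\{1,j\}\le i\le q$.
\end{itemize}
Then $Y\subseteq Z$, $o_j\notin Z$, and the inputs in $Z$ are exactly those in $U$. So no false gate of copy $j$ has both of its sets meeting $Z$. For an excluded element $c_{x,i}$, we have $o_i\notin Z$ if $i=j$, and $c_{x,i-1}\notin Z$ if $i>j$. Thus $Z\ne X$ is closed, a contradiction.
\end{proof}

In $\Gamma$, a path with two edges has length at least $18$, and a path with three edges has length at least $27$. Moreover, $\alpha$ is adjacent to every other vertex except $\beta$. Comparing lengths gives the following.

\begin{observation}\label{obs:gamma}
Let $p=(z,i)$ be a port and let $x\in A_i(z)$. In $\Gamma$,
\begin{enumerate}
\item[(a)] every edge is the unique shortest path between its ends;
\item[(b)] a shortest path between two vertices other than $\beta$ has at most two edges;
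\item[(c)] the shortest $\alpha$--$\beta$-paths are the paths of length $26$ through a helper;
\item[(d)] the path $x,p,t_p$, of length $24$, is the unique shortest path between its ends;
\item[(e)] the path $(z,1),z,(z,2)$, of length $18$, is the unique shortest path between its ends.
\end{enumerate}
\end{observation}

For $Y\subseteq X$, let $K_Y$ consist of $\alpha$, $\beta$, all helpers, the set $Y$, and all ports with a neighbor in $Y$.

\begin{lemma}\label{lem:KY}
If $Y$ is closed, then $K_Y$ is convex in $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that a shortest path escapes $K_Y$. It does not end in $\beta$, because all neighbors of $\beta$ are in $K_Y$. By Observation~\ref{obs:gamma}(a) and~(b), it has the form $u,w,v$ with $u$ and $v$ nonadjacent. Here $w\notin K_Y$ is a port or an element.

If $w$ is a port, then its only neighbors in $K_Y$ are $\alpha$ and $t_w$. These are adjacent, a contradiction.

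If $w$ is an element, then its neighbors are $\alpha$ and some ports. As $\alpha$ is adjacent to all ports, both $u$ and $v$ are ports, and their distance is at most $20$. Since $9+12>20$, both edges of the path have length $9$. So $u$ and $v$ are the ports $(w,1)$ and $(w,2)$. Each of them has a neighbor in $Y$, and this neighbor is not $w$. Hence $A_1(w)$ and $A_2(w)$ meet $Y$, which gives $w\in Y$, a contradiction.
\end{proof}

Consider a path in $G$ from a vertex of $Q_u$ to a vertex of $Q_v$. It traverses each $P_e$ completely or uses none of its edges. It thus \emph{follows} a $u$--$v$-walk in $\Gamma$.

\begin{lemma}\label{lem:follow}
Every shortest path in $G$ between a vertex of $Q_u$ and a vertex of $Q_v$ follows a shortest $u$--$v$-path of $\Gamma$. In particular, each cluster is the unique shortest path between its ends.
\end{lemma}
\begin{proof}
Let $d$ be the distance of $u$ and $v$ in $\Gamma$. Following a shortest $u$--$v$-path costs less than $dL+L$. Following any longer walk costs at least $(d+1)L$, because the lengths in $\Gamma$ are integers. The second claim is the case $u=v$.
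\end{proof}

\begin{lemma}\label{lem:value}
We have $h(G)=\opt(C)+4$. From a hull set $S$ of $G$ one can compute in polynomial time a satisfying set of size at most $|S|-4$.
\end{lemma}
\begin{proof}
Let $Y$ be generating. Take the four leaves of $G$ and one vertex of $Q_y$ for each $y\in Y$, and let $K$ be the convex hull of these vertices. Call a vertex $v$ of $\Gamma$ \emph{reached} if $Q_v$ meets $K$. By Lemma~\ref{lem:follow}, $K$ contains $Q_\alpha$ and $Q_\beta$.

Fix a port $p$, and let $a\in Q_\alpha$ and $b\in Q_\beta$ be the attachments of the edges $\alpha t_p$ and $\beta t_p$. The $a$--$b$-path that follows $\alpha,t_p,\beta$ has length at most $26L+2s$. An $a$--$b$-path that follows $\alpha,t_{p'},\beta$ with $p'\ne p$ moves between distinct attachments in three clusters, so its length is at least $26L+3s$. By Lemma~\ref{lem:follow} and Observation~\ref{obs:gamma}(c), $t_p$ is reached.

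Now Lemma~\ref{lem:follow} and parts (d) and~(e) of Observation~\ref{obs:gamma} apply. A port $(z,i)$ is reached if some element of $A_i(z)$ is, and $z$ is reached if both of its ports are. So the reached elements form a closed superset of $Y$. It follows that all vertices of $\Gamma$ are reached. By part~(a), $K$ contains every $P_e$. It then contains the ends of every cluster, and so $K=V(G)$. With Lemma~\ref{lem:rules} we obtain $h(G)\le\opt(C)+4$.

For the converse, let $Y$ be closed. Let $\widehat K_Y$ be the union of the clusters $Q_v$ with $v\in K_Y$ and the paths $P_e$ for which both ends of $e$ are in $K_Y$. A shortest path escaping $\widehat K_Y$ would have both ends in clusters. By Lemmas~\ref{lem:KY} and~\ref{lem:follow} it would stay inside $\widehat K_Y$. So $\widehat K_Y$ is convex.

Every vertex $w$ of $G$ stems from a vertex or an edge of $\Gamma$. If this vertex or edge contains an element, let $f(w)$ be that element. If it contains no element but a port $(z,i)$, let $f(w)=z$. Otherwise choose $f(w)\in X$ arbitrarily. In every case, $f(w)\in Y$ implies $w\in\widehat K_Y$.

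Let $S$ be a hull set. It contains the four leaves, and these lie in every $\widehat K_Y$. Let $Y_0$ be the image under $f$ of the other vertices of $S$. For every closed $Y\supseteq Y_0$, the convex set $\widehat K_Y$ contains $S$. It therefore equals $V(G)$, and $Y=X$. So $Y_0$ is generating, and Lemma~\ref{lem:rules} completes the proof.
\end{proof}

\begin{theorem}\label{thm:hard}
On subcubic bipartite $1$-planar graphs, the following hold.
\begin{enumerate}
\item[(i)] Deciding whether $h(G)\le k$ is $\mathrm{W[P]}$-complete for the parameter $k$.
\item[(ii)] For every $\varepsilon>0$, approximating $h(G)$ within $2^{\log^{1-\varepsilon}n}$ is NP-hard.
\item[(iii)] Unless $\mathrm{FPT}=\mathrm{W}[1]$, there are no computable $f$ and $\rho$ such that, given $k\ge h(G)$, a hull set of size at most $\rho(k)$ can be found in $f(k)\,n^{O(1)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
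The construction takes polynomial time, and $G$ is in the class by Observation~\ref{obs:class}. Guessing $k$ vertices and computing their hull shows membership in W[P]. Thus (i) and~(iii) follow from Lemma~\ref{lem:value}, (C1), and~(C3).

For~(ii), Lemma~\ref{lem:value} turns ratio $r$ for $h(G)$ into ratio at most $5r$ for $\opt(C)$. Since $n=|C|^{O(1)}$, we have $5\cdot2^{\log^{1-\varepsilon}n}\le2^{\log^{1-\varepsilon/2}|C|}$ for $0<\varepsilon<1$ and large $C$. Now (C2) applies.
\end{proof}

\section{Approximation Scheme for Bounded Hull-Width}\label{sec:ls}

In this section $G$ is connected and may have arbitrary positive edge lengths. Fix an integer $t\ge1$. A hull set $S$ is \emph{$t$-optimal} if there are no sets $R\subseteq S$ and $R'\subseteq V(G)$ with $|R'|<|R|\le t$ such that $(S\setminus R)\cup R'$ is a hull set. The algorithm starts with $S=V(G)$ and performs such exchanges until $S$ is $t-$optimal. There are at most $n$ exchanges, and each is found with $n^{O(t)}$ hull computations.

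The analysis replaces a part of $S$ by the corresponding part of an optimal solution. The first lemma says that this is always possible if we also pay for generating the boundary of the part.

\begin{lemma}\label{lem:exchange}
Let $S$ and $O$ be hull sets of $G$. Let $U,W,R\subseteq V(G)$ satisfy $N(U)\subseteq\conv(W)$ and $R\subseteq U\cup\conv(W)$. Then $(S\setminus R)\cup(O\cap U)\cup W$ is a hull set.
\end{lemma}
\begin{proof}
Let $K$ be the convex hull of this set. Then $K$ contains $N(U)$, $O\cap U$, and $S\setminus U$.

We claim that $K'=K\cup(V(G)\setminus U)$ is convex. Suppose that a shortest path escapes $K'$. Its inner vertices lie in $U\setminus K$, so each of its ends lies in $U$ or in $N(U)$. An end in $U$ belongs to $K$ because it belongs to $K'$. An end in $N(U)$ belongs to $K$ as well. The path therefore escapes the convex set $K$, a contradiction.

As $K'$ contains the hull set $O$, we get $K'=V(G)$, that is, $U\subseteq K$. Hence $K$ contains all of $S$, and so $K=V(G)$.
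\end{proof}

Next, we divide the graph into parts that contain few vertices of $S$ and whose boundaries are cheap in total.

\begin{lemma}\label{lem:divide}
Let $G$ have hull-width at most $c$, and let $S\subseteq V(G)$. There are a partition of $S$ into possibly empty sets $S_1,\dots,S_p$ of size at most $t$, pairwise disjoint vertex sets $U_1,\dots,U_p$, and vertex sets $W_1,\dots,W_p$ such that
\[
N(U_i)\subseteq\conv(W_i)\quad\text{and}\quad S_i\subseteq U_i\cup\conv(W_i)\quad\text{for all }i,
\qquad\text{and}\qquad\sum_{i=1}^p|W_i|\le\frac{4c}{t}\,|S|.
\]
\end{lemma}
\begin{proof}
Take a tree decomposition $(T,B)$ that witnesses the hull-width. For each $v\in S$, attach a \emph{marked} leaf with bag $\{v\}$ to an original node whose bag contains $v$. Attach an unmarked leaf with an empty bag to an original node, and make it the root. By splitting nodes into copies with the same bag, we may assume that every node has at most two children. Every bag still lies in the hull of at most $c$ vertices.

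While the component of the root has more than $t$ marked nodes, choose a lowest node $x$ in it whose subtree has more than $t/2$ marked nodes. Either $x$ is a marked leaf, or $x$ is unmarked and each of its at most two child subtrees has at most $t/2$ marked nodes. So the subtree of $x$ has at most $t$ marked nodes, and $x$ is not the root. Cut the edge from $x$ to its parent. This process cuts at most $2|S|/t$ edges. It leaves components $T_1,\dots,T_p$ with at most $t$ marked nodes each.

For each cut edge $e$, fix a set $W_e$ of at most $c$ vertices whose hull contains the bag at one end of $e$. Let $W_i$ be the union of the sets $W_e$ over the cut edges incident with $T_i$. Each cut edge is incident with two components, which gives the bound on $\sum_i|W_i|$. Let $S_i$ be the set of vertices whose marked leaves are in $T_i$. Let $U_i$ be the set of vertices that occur only in bags of $T_i$. The sets $U_i$ are pairwise disjoint.

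Consider a vertex $v\notin U_i$ that occurs in a bag of $T_i$. The subtree of nodes containing $v$ leaves $T_i$, so it contains both ends of a cut edge incident with $T_i$. Hence $v\in\conv(W_i)$. Every vertex of $S_i$ and every vertex of $N(U_i)$ occurs in a bag of $T_i$, which proves both inclusions.
\end{proof}

\begin{theorem}\label{thm:ls}
If $G$ has hull-width at most $c$ and $t>4c$, then every $t$-optimal hull set has size at most $h(G)/(1-4c/t)$. Consequently, for $0<\varepsilon\le1$, a hull set of size at most $(1+\varepsilon)\,h(G)$ can be computed in $n^{O(c/\varepsilon)}$ time.
\end{theorem}
\begin{proof}
Let $S$ be $t$-optimal and let $O$ be a smallest hull set. Apply Lemma~\ref{lem:divide} to $S$. By Lemma~\ref{lem:exchange}, each set $(S\setminus S_i)\cup(O\cap U_i)\cup W_i$ is a hull set. Since $|S_i|\le t$ and $S$ is $t$-optimal, we have $|S_i|\le|O\cap U_i|+|W_i|$. The sets $U_i$ are disjoint, so summing over $i$ gives
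\[
|S|\le|O|+\frac{4c}{t}\,|S|.
\]
For the second claim, choose $t=\lceil4c(1+\varepsilon)/\varepsilon\rceil$.
\end{proof}

\section{Approximation Scheme for Apex-Minor-Free Graphs}\label{sec:apex}

It remains to bound the hull-width. Say that a tree decomposition is \emph{$c$-covered} by a rooted spanning tree $F$ if every bag is contained in the union of at most $c$ root paths of $F$. In a shortest-path tree with root $r$, the root path of $v$ lies in $\conv(\{r,v\})$. This gives the following.

\begin{observation}\label{obs:cover}
A graph that has a tree decomposition $c$-covered by a shortest-path tree has hull-width at most $c+1$.
\end{observation}

Separators made of root paths go back to Lipton and Tarjan~\cite{LT79}. Abraham and Gavoille~\cite{AG06} found path separators in all minor-free graphs. Their paths are shortest only after earlier paths have been deleted, which does not suffice here. For apex-minor-free graphs, a recent near-linear-time algorithm finds separators made of polylogarithmically many tree paths~\cite{SPD26}. We need a constant number of paths, but only their existence.

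We follow the route by which Dujmovi\'c, Morin, and Wood~\cite{DMW17} bound layered tree-width, keeping track of root paths instead of layers. Section~\ref{sec:surf} treats surfaces, Section~\ref{sec:vort} adds vortices, and Section~\ref{sec:sum} combines the pieces.

\subsection{Surfaces}\label{sec:surf}

The next lemma is implicit in~\cite{Epp00,DMW17}. We include the proof because we need it for arbitrary spanning trees.

\begin{lemma}\label{lem:surface}
Let $F$ be a rooted spanning tree of a graph $G$ of Euler genus at most $g$. Then $G$ has a tree decomposition that is $(2g+3)$-covered by $F$.
\end{lemma}
\begin{proof}
We may assume that $G$ has an edge. Take a cellular embedding of $G$ in a surface of Euler genus at most $g$. Put a new vertex in each face, join it to every corner of that face, and add it to $F$ as a leaf. This yields a triangulation, possibly with parallel edges. It suffices to treat the triangulation, since we can delete the new vertices from all bags at the end.

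Removing the tree $F$ does not disconnect the surface. So the dual graph has a spanning tree $T$ that crosses no edge of $F$. Let $E^*$ be the set of edges that are neither in $F$ nor crossed by $T$. By Euler's formula, $|E^*|\le g$. Let the bag of a face be the union of the root paths of its three corners and of all ends of edges in $E^*$. Then every edge lies in a bag.

Let $F_v$ be the subtree of $F$ formed by a vertex $v$ and its descendants. If $v$ is the root or $F_v$ contains an end of an edge in $E^*$, then $v$ is in all bags. Otherwise $v$ is in the bags of exactly the faces incident with $F_v$. The boundary of a thin neighborhood of $F_v$ is a closed curve that visits exactly these faces. It crosses the edge from $v$ to its parent once. Every other edge it crosses is outside $F$ and $E^*$, and is thus crossed by $T$. So these faces form a subtree of $T$.
\end{proof}

With Observation~\ref{obs:cover} and Theorem~\ref{thm:ls}, this already settles the planar case.

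\begin{corollary}\label{cor:genus}
Connected graphs of Euler genus at most $g$ have hull-width at most $2g+4$. On these graphs, \GH{} can be approximated within $1+\varepsilon$ in $n^{O((g+1)/\varepsilon)}$ time for $0<\varepsilon\le1$.
\end{corollary}

\subsection{Vortices}\label{sec:vort}

A graph $H$ is \emph{strongly $\ell$-almost-embeddable} if there is a set $A$ of at most $\ell$ vertices such that $H-A=H_0\cup H_1\cup\dots\cup H_q$, where $q\le\ell$ and the following hold.
\begin{itemize}
\item The graph $H_0$ is embedded in a surface of Euler genus at most $\ell$. The \emph{vortices} $H_1,\dots,H_q$ are nonempty and pairwise vertex-disjoint.
\item There are pairwise disjoint closed disks $\Delta_1,\dots,\Delta_q$ in the surface. The drawing of $H_0$ meets $\Delta_i$ exactly in the \emph{boundary vertices} $V(H_0)\cap V(H_i)$, and these lie on the boundary of $\Delta_i$.
\item The boundary vertices of $H_i$ can be listed as $x_1,\dots,x_b$ in order around $\Delta_i$ so that $H_i$ has a path decomposition $C_{x_1},\dots,C_{x_b}$ with $x_j\in C_{x_j}$ and $|C_{x_j}|\le\ell$ for all $j$.
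\item Every neighbor of a vertex of $A$ lies in $A$ or in a vortex.
\end{itemize}

We use the structure theorem of Dvo\v{r}\'ak and Thomas~\cite{DT14} in the following form; see also~\cite{DMW17}.

\begin{theorem}[\cite{DT14}]\label{thm:DT}
For every apex graph $M$ there is an $\ell$ such that every $M$-minor-free graph has a tree decomposition whose torsos are strongly $\ell$-almost-embeddable.
\end{theorem}

\begin{lemma}\label{lem:vortex}
Let $F$ be a rooted spanning tree of a strongly $\ell$-almost-embeddable graph $H$. Then $H$ has a tree decomposition that is $c_\ell$-covered by $F$, where $c_\ell=(6\ell+7)(\ell+1)+\ell$.
\end{lemma}
\begin{proof}
Let $r$ be the root of $F$. Call a vertex of $H_0$ \emph{ordinary} if it is neither $r$ nor a boundary vertex. An ordinary vertex lies in no vortex and has no neighbor in $A$. So the edge to its parent belongs to $H_0$.

We extend $H_0$ to a graph $H^+$. Inside each disk $\Delta_i$, add the missing edges of the path $x_1,\dots,x_b$ and a new vertex $z_i$ adjacent to $x_1,\dots,x_b$. Add a further vertex $z$ adjacent to every $z_i$. Also join $z$ to $r$ if $r$ is a vertex of $H_0$ but not a boundary vertex. Each of the at most $\ell+1$ edges at $z$ can be drawn on a new handle. So $H^+$ has Euler genus at most $3\ell+2$.

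The parent edges of the ordinary vertices, together with all edges at the new vertices, form a spanning tree $F^+$ of $H^+$. Root it at $z$. Apart from new vertices, a root path of $F^+$ is contained in a root path of $F$, and it contains at most one boundary vertex. By Lemma~\ref{lem:surface}, $H^+$ has a tree decomposition that is $(6\ell+7)$-covered by $F^+$.

Modify every bag as follows: delete the new vertices, add $C_x$ for every boundary vertex $x$ in the bag, and add $A$. An old bag has at most $6\ell+7$ boundary vertices, so at most $(6\ell+7)\ell+\ell$ vertices are added. Covering each of them by its own root path gives the bound $c_\ell$.

Every vertex and every edge of $H$ now lies in a bag. The subtree condition needs checking only for a vertex $w$ of a vortex. The boundary vertices $x$ with $w\in C_x$ are consecutive, so they form a path in $H^+$. If $w$ is itself a boundary vertex, then it lies on this path. Hence $w$ is in a new bag exactly if the old bag meets the path, and such bags form a subtree.
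\end{proof}

\subsection{Combining the torsos}\label{sec:sum}

\begin{lemma}\label{lem:glue}
For every apex graph $M$ there is a constant $c$ with the following property. For every $M$-minor-free graph $G$ and every rooted spanning tree $F$ of $G$, some tree decomposition of $G$ is $c$-covered by $F$.
\end{lemma}
\begin{proof}
Let $(T,B)$ and $\ell$ be given by Theorem~\ref{thm:DT}. We may assume that no bag is empty. Let $r$ be the root of $F$, and fix a node $x$ of $T$. We first derive from $F$ a spanning tree of the torso at $x$.

Call $v\in B(x)$ a \emph{top} if no proper ancestor of $v$ in $F$ lies in $B(x)$. For every other $v\in B(x)$, let $\pi(v)$ be its nearest proper ancestor in $B(x)$. Either $v\pi(v)$ is an edge of $G$, or $v$ and $\pi(v)$ both have neighbors in one component of $G-B(x)$. In both cases they are adjacent in the torso.

If $r\in B(x)$, then $r$ is the only top. Otherwise the parent of every top lies in the component of $G-B(x)$ that contains $r$. In both cases the tops form a nonempty clique of the torso. Choose a top $r_x$, and set $\pi(v)=r_x$ for all other tops $v$. Then $\pi$ is the parent function of a spanning tree $F_x$ of the torso with root $r_x$. The root path of $v$ in $F_x$ is contained in the union of the root paths of $v$ and $r_x$ in $F$.

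By Lemma~\ref{lem:vortex}, the torso at $x$ thus has a tree decomposition whose bags are each covered by $2c_\ell$ root paths of $F$. For an edge $xy$ of $T$, the set $B(x)\cap B(y)$ is a clique of both torsos. It therefore lies in a bag of each of the two decompositions, and we join these two bags by an edge. Doing so for all edges of $T$ yields a tree decomposition of $G$ that is $2c_\ell$-covered by $F$.
\end{proof}

Among minor-closed classes, the hull-width is bounded in no further case.

\begin{theorem}\label{thm:char}
The connected graphs of a minor-closed class have bounded hull-width if and only if the class excludes some apex graph. In that case the bound holds for all positive edge lengths.
\end{theorem}
\begin{proof}
If an apex graph is excluded, apply Lemma~\ref{lem:glue} to a shortest-path tree and use Observation~\ref{obs:cover}.

For the converse, we exhibit apex graphs of unbounded hull-width. Take the $k\times k$ grid with $k\ge2$, and replace each edge by a path of length three. Add a vertex $a$ adjacent to the $k^2$ original vertices. Given a vertex set $W$, let $K$ consist of $a$, the original vertices in $W$, and all four vertices of each replacing path that has an inner vertex in $W$. Then $W\subseteq K$ and $|K|\le4|W|+1$.

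A shortest path escaping $K$ cannot end in a subdivision vertex. Its ends are nonadjacent, so they are two original vertices. Their unique shortest path runs through $a\in K$. Thus $K$ is convex, and $|\conv(W)|\le4|W|+1$. The graph has tree-width at least $k$, so every tree decomposition has a bag with more than $k$ vertices. Its hull-width is therefore at least $k/4$.
\end{proof}

Theorems~\ref{thm:ls} and~\ref{thm:char} together give the main result.

\begin{corollary}\label{cor:main}
For every fixed apex graph $M$, local search is a PTAS for \GH{} on $M$-minor-free graphs with positive edge lengths. For $0<\varepsilon\le1$, it achieves ratio $1+\varepsilon$ in $n^{O(1/\varepsilon)}$ time.
\end{corollary}

\section{Conclusion}

The hull number can be approximated arbitrarily well on planar and apex-minor-free graphs. One crossing per edge already rules out every constant factor unless $\mathrm{P}=\mathrm{NP}$. We mention two questions that remain.

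Our scheme has $1/\varepsilon$ in the exponent of $n$, and we have not addressed exact algorithms for planar graphs. Is there a scheme with running time $f(\varepsilon)\,n^{O(1)}$? Taking $\varepsilon=1/(k+1)$, such a scheme would make deciding $h(G)\le k$ fixed-parameter tractable on planar graphs.

A class closed under topological minors either contains all subcubic graphs or excludes a fixed minor. In the first case Theorem~\ref{thm:hard} applies. So among such classes, the existence of a PTAS is undecided only for those that exclude a minor but exclude no apex graph as a minor. By Theorem~\ref{thm:char}, hull-width does not resolve this case. Does \GH{} admit a PTAS, or at least a constant-factor approximation, on apex graphs?

\end{document}
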